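\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Limit Measures for Non-Affine Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton $F$ on $\A^{\Z^D}$ is {\bf permutive} if its local map is a bijection in each extreme point of its neighbourhood. If $F$ is a nontrivial linear automaton over $\Z_{/p}$ and $\mu$ is a fully supported Markov random field, then $F^n\mu$ is known to converge to Haar measure in density. Convergence generally fails along a sparse set of exceptional times.

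We show that, if the neighbourhood is not contained in a line, these exceptional times occur only for affine rules. When $|\A|$ is prime, \emph{every} permutive automaton of this kind which is not affine drives $\mu$ to Haar measure along all times, and the nontrivial Fourier coefficients of $F^n\mu$ decay uniformly at an exponential rate. We also treat multiplication automata with such neighbourhoods over an arbitrary finite group. They always converge in density, and they converge along all times exactly when the group is perfect.
\end{abstract}

\section{Introduction}

Let $\A$ be a finite set and let $\M=\Z^D$. The lattice $\M$ acts on the compact space $\A^\M$ by the {\bf shifts} $\sigma^u(x)_v=x_{v+u}$. A {\bf cellular automaton} (CA) is a map $F:\A^\M\to\A^\M$ of the form
\[
F(x)_v=f\bigl((x_{v+u})_{u\in U}\bigr),
\]
where the {\bf neighbourhood} $U\subset\M$ is finite and $f:\A^U\to\A$ is the {\bf local map}.

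Let $\eta$ be the uniform Bernoulli measure, which is the Haar measure for any group structure on $\A$. Every surjective CA preserves $\eta$, and one would like to know when $\eta$ attracts other measures $\mu$. The strongest answer would be that $F^n\mu\to\eta$ in the weak* topology, at a definite rate. A weaker one is {\bf convergence in density}, meaning convergence along a set of times of density one.

Miyamoto \cite{Miy} and Lind \cite{Lind} discovered that addition modulo $2$ takes Bernoulli measures to $\eta$ on average, although convergence fails at the times $2^j$. Ferrari, Maass, Mart\'inez and Ney \cite{FMMN} extended this to other groups and measures. Pivato and Yassawi \cite{PY1,PY2} then proved convergence in density for a wide class of linear CA in any dimension, starting from any fully supported Markov random field. They ended \cite{PY2} by asking what happens when neighbouring values are multiplied in a nonabelian group. Pivato \cite{Piv} gave an answer for nilpotent groups, and Host, Maass and Mart\'inez \cite{HMM} treated some other algebraic rules.

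Later, Hellouin de Menibus, Salo and Theyssier \cite{HST} characterized the endomorphic CA over abelian groups which converge in density. They also found the first examples which converge along all times; these are linear, with noncommuting coefficients. For recent work in the linear setting see \cite{KR,SS}. As far as we know, the published proofs of convergence all rest on an abelian group structure, in the rule or in a tower of its factors. Kari and Taati \cite{KT} asked for non-algebraic examples. Experiments suggest that convergence along all times is the usual behaviour, and that exceptional times may be an artifact of abelian structure \cite{HST}.

\medskip

We confirm this for permutive CA on alphabets of prime size, whenever $U$ is not contained in a line. Our main result, Theorem \ref{T:main}, is a dichotomy. Either $F$ is affine, and has exceptional times, or for every fully supported Markov random field $\mu$ there are $C,\kappa>0$ with
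\[
\Bigl|\int\chi\; d(F^n\mu)\Bigr|\ \le\ Ce^{-\kappa n}
\qquad\text{for all $n$ and all nontrivial characters $\chi$.}
\]
For example, on the $3\times3$ square, add the four corner cells modulo $2$ and then add any function $g$ of the other five cells. The estimate holds precisely when $g$ has degree at least two. Under the same condition on $U$, we also answer the question of Pivato and Yassawi for products of distinct cells in an arbitrary finite group (Theorem \ref{T:groups} and Corollary \ref{C:groups}). The measure $\mu$ need not be stationary. We prove nothing about one-dimensional CA.

The reason for the convergence is that two edges of the light cone meet at each corner. They deliver two independent streams of symbols, and each stream is a weak random source in the sense of Santha and Vazirani \cite{SV}. Vazirani \cite{Vaz} showed that the inner product of two such streams is exponentially close to a fair bit. Gowers and Viola \cite{GV} and Derksen and Viola \cite{DV} proved related results for interleaved products in quasirandom groups. In \S\ref{S:sources} we prove an estimate of this type for products in a general finite group, and in \S\ref{S:corners} we apply it to a corner of a CA. Multiplication automata are treated in \S\ref{S:groups}. In \S\ref{S:prime} we show that the two streams must interact unless $F$ is affine, and deduce the dichotomy. That step is modelled on the theorem that abelian Mal'cev algebras are affine \cite{FM}.

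\section{Preliminaries}

\subsection{Markov Random Fields}

We measure distances in $\M$ by the maximum norm, and write $x_V$ or $x|_V$ for the restriction of $x$ to $V$. Call a probability measure $\mu$ on $\A^\M$ an {\bf $(r,\epsilon)$-field} if the following hold. For each finite $V$, the conditional law of $x_V$ given all other coordinates depends only on the coordinates within distance $r$ of $V$. When $V$ is a single site, this law gives every symbol probability at least $\epsilon>0$.

This class contains the fully supported Bernoulli measures, the Gibbs measures of bounded finite-range interactions at any temperature, and the fully supported semistationary fields of \cite{PY2}. It is closed under shifts. We use two consequences of the definition.
\begin{description}
\item[(M1)] Given any information about the coordinates outside a finite set $V$, each pattern on $V$ has probability at least $\epsilon^{|V|}$.
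\item[(M2)] Finite sets at mutual distances greater than $r$ carry independent patterns, given the coordinates outside their union.
\end{description}

If $\A$ is a group, a {\bf character} of $\A^\M$ is a product $\chi(x)=\prod_v\chi_v(x_v)$ of one-dimensional representations of $\A$, almost all trivial. Its {\bf rank} is the number of nontrivial factors. The next lemma is a form of the harmonic mixing theorem of \cite{PY2}.

\begin{lemma}\label{L:hm}
If $\mu$ is an $(r,\epsilon)$-field and $\chi$ has rank $R$, then $|\int\chi\,d\mu|\le(1-|\A|\epsilon)^{R/(r+1)^D}$.
\end{lemma}

\begin{proof}
Some coset of $(r+1)\M$ contains at least $R/(r+1)^D$ of the nontrivial sites. Condition on all other coordinates and use (M2). Each remaining factor has mean of modulus at most $1-|\A|\epsilon$.
\end{proof}

We quote one result about linear CA.

\begin{thm}[{\cite[\S3]{PY2}}]\label{T:PY}
Let $F=\sum_u c_u\sigma^u$ act on $(\Z_{/q})^\M$. Suppose that, for each prime $p$ dividing $q$, at least two coefficients are prime to $p$. Then for every nontrivial character $\chi$, the rank of $\chi\circ F^n$ tends to infinity along a set of density one.
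\end{thm}

There are countably many characters. So Lemma \ref{L:hm} and a diagonal argument show that such an $F$ takes every $(r,\epsilon)$-field to $\eta$ in density.

\subsection{Permutive Cellular Automata}

Let $P\subset\R^D$ be the convex hull of $U$. We call $F$ {\bf permutive} if, for each vertex $a$ of $P$, the map $f$ is a bijection in the variable $a$ when the other variables are fixed. (Such rules are also called \emph{totally extremally permutive}; see \cite{Salo}.) We call $F$ {\bf non-collinear} if $\dim P\ge2$. From now on $F$ has both properties, and $|\A|\ge2$. When a subset of $\R^D$ is used as a set of sites, we mean its lattice points.

For a vertex $a$, let $\Lambda_a$ be the convex cone generated by $P-a$. Fix a linear functional $\xi_a$ which is negative on $\Lambda_a\setminus\{0\}$. By induction on $n$, the value $F^n(x)_v$ depends only on the sites of
\[
v+nP\ \subset\ v+na+\Lambda_a,
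\]
and it is a bijective function of $x_{v+na}$.

\begin{lemma}\label{L:pull}
Suppose that $X'$ agrees with $F^n(x)$ outside a finite set $S$, and let $a$ be a vertex. There is exactly one $x'$ which agrees with $x$ outside $S+na-\Lambda_a$ and satisfies $F^n(x')=X'$.
\end{lemma}

\begin{proof}
If $v\notin S-\Lambda_a$, then the equation $F^n(x')_v=X'_v$ involves no site of $S+na-\Lambda_a$, so it already holds. List the sites $v\in S-\Lambda_a$ in order of increasing $\xi_a$. The equation at $v$ determines $x'_{v+na}$ from values at sites where $\xi_a$ is smaller.
\end{proof}

We call $x'$ the {\bf pull-back of $X'$ through $a$}. By uniqueness, it does not change when $S$ is enlarged. The lemma and compactness also show that $F$ is surjective.

\section{Products Driven by Two Sources}\label{S:sources}

Let $Y$ and $Z$ be finite sets, and let $G$ be a finite group of unitary operators on a finite-dimensional Hilbert space $\V$. Fix integers $n>\ell\ge m\ge0$. We consider words $y$ over $Y$ and $z$ over $Z$, indexed by $[0,n+\ell)$. The {\bf head} of a word is its restriction to $[0,\ell)$, and the {\bf tail} is its restriction to $[n,n+\ell)$. A random word $y$ is an {\bf $\epsilon$-source} if its head is deterministic and, for $\ell\le t<n$, the letter $y_t$ takes each value with probability at least $\epsilon$ given $y_{<t}$.

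For $0\le t<n$, let $\pi_t(y,z)\in G$ depend only on the letters at times $t,\dots,t+m$. Write
\[
\Pi_{[s,t)}=\pi_{t-1}\cdots\pi_s,\qquad \Pi=\Pi_{[0,n)},\qquad
k^s_{y,y'}(z)=\Pi_{[s,n)}(y,z)^{-1}\,\Pi_{[s,n)}(y',z),
\]
and $k_{y,y'}=k^0_{y,y'}$. Then
\begin{equation}\label{E:split}
k_{y,y'}(z)\ =\ \Pi_{[0,s)}(y,z)^{-1}\; k^s_{y,y'}(z)\;\Pi_{[0,s)}(y',z).
\end{equation}
The outer factors involve only letters at times $<s+m$, and the middle factor only letters at times $\ge s$.

We need two hypotheses. The first says that the two words interact. An interval $[t,t+d+m)\subset[\ell,n)$ {\bf carries a witness of duration $d$} if there are words $y^0,y^1,z^0,z^1$ on it with the following properties. The words $y^0,y^1$ agree in their first $m$ places. The words $z^0,z^1$ agree in their first $m$ and last $m$ places. Finally, the products $\Pi_{ij}=\Pi_{[t,t+d)}(y^i,z^j)$ satisfy
\[
\Pi_{00}^{-1}\Pi_{01}\ \ne\ \Pi_{10}^{-1}\Pi_{11}.
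\]

The second says that no vector escapes the interaction. The family $(\pi_t)$ is {\bf $L$-twisting} if the following holds whenever $y,y'$ have the same head and tail, $\cZ$ is the set of words over $Z$ with some given head and tail, and $t\ge\ell$:
\begin{quote}
If $k_{y,y'}$ is not a function of $z_{<t+L}$ on $\cZ$, then for every nonzero $\bv\in\V$ and every prescribed value of $z_{<t}$, the vector $k_{y,y'}(z)\bv$ takes at least two values as $z$ ranges over the words of $\cZ$ with that prefix.
\end{quote}

\begin{prop}\label{P:sources}
Given $Y,Z,G,m,\ell,L,d$ and $\epsilon,\delta>0$, there are $C,\kappa>0$ such that the following holds for all $n$. Suppose that $(\pi_t)$ is $L$-twisting, and that at least $\delta n$ disjoint intervals carry witnesses of duration $d$. If $y,z$ are independent $\epsilon$-sources and $|\phi|,|\phi'|\le1$, then
\[
\bigl\|\E\bigl[\phi(y)\,\phi'(z)\,\Pi(y,z)\bigr]\bigr\|\ \le\ Ce^{-\kappa n}.
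\]
\end{prop}

\begin{proof}
We may assume $\epsilon<1$. Fix a unit vector $\bv$ and two tails. Let $\cY$ and $\cZ$ be the sets of words with these tails and with the heads of the two sources. For $\cC\subset\cY$ and $z\in\cZ$, put
\[
V_\cC(z)=\sum_{y\in\cC}\Prob(y)\,\phi(y)\,\Pi(y,z)\bv .
\]
Replace the tail of the random word $z$ by the chosen tail. Since the number of possible tails is bounded, it suffices to show that $\E\|V_\cY(z)\|$ is exponentially small.

For $t\ge\ell$ and $y,y'\in\cY$, write $y\sim_t y'$ if $k_{y,y'}$ is a function of $z_{<t}$ on $\cZ$. This is an equivalence relation, which becomes coarser as $t$ increases. For $t\ge n$ it has only one class. If $\cC$ is the $\sim_t$-class of $y$, then
\begin{equation}\label{E:factor}
V_\cC(z)=\Pi(y,z)\,\bv_\cC,\qquad\text{where $\bv_\cC$ depends only on $z_{<t}$.}
\end{equation}

\medskip
\noindent{\bf Claim 1.} \emph{A $\sim_{t+M}$-class contains at most $J(M):=|G|^{|Z|^{m+M}}$ classes of $\sim_t$.}

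We may assume $t<n$. Fix $y$ in the class, and let $y'$ vary in it. By \eqref{E:split} with $s=t-m$, the function $k^{t-m}_{y,y'}$ depends only on the letters of $z$ at times in $[t-m,t+M)$. There are at most $J(M)$ such functions. If $y'$ and $y''$ give the same function, then $k^{t-m}_{y',y''}=1$, and \eqref{E:split} gives $y'\sim_ty''$.

\medskip
\noindent{\bf Claim 2.} \emph{Every $\sim_\ell$-class has probability at most $|G|e^{-hn}$, where $e^{-h}=(1-\epsilon^{d+m})^\delta$.}

Let $[t,t+d+m)$ be the $i$th interval carrying a witness. Choose $z,z'\in\cZ$ which equal $z^0,z^1$ on this interval and agree elsewhere. Put $\Delta_i(y)=\Pi(y,z)^{-1}\Pi(y,z')$. Then
\[
\Delta_i(y)=\Pi_{[0,t)}(y,z)^{-1}\Bigl[\Pi_{[t,t+d)}(y,z)^{-1}\,\Pi_{[t,t+d)}(y,z')\Bigr]\Pi_{[0,t)}(y,z).
\]
So $\Delta_i(y)$ depends only on $y_{<t+d+m}$. Given $y_{<t}$, the continuations $y^0$ and $y^1$ produce the same outer factors and different brackets. Hence $\Delta_i(y)$ takes any given value with conditional probability at most $1-\epsilon^{d+m}$.

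If $y\sim_\ell\bar y$, then $k_{\bar y,y}$ is a constant $g\in G$, and $\Delta_i(y)=g^{-1}\Delta_i(\bar y)g$ for every $i$. The claim follows by summing over $g$.

\medskip
\noindent{\bf Claim 3.} \emph{For each $M\ge L$ there is $\theta\in(1,2]$, depending only on $M$ and the given data, with the following property. If a $\sim_{t+M}$-class $\cC$ is the union of the $\sim_t$-classes $\cC_1,\cC_2,\dots$, then}
\[
\E\bigl[\,\|V_\cC\|^\theta\bigm| z_{<t}\bigr]\ \le\ \bigl(6J(L)\bigr)^{\theta-1}\sum_i\|V_{\cC_i}\|^\theta .
\]

Fix $z_{<t}$. By \eqref{E:factor}, this fixes the numbers $w_i=\|V_{\cC_i}\|$. If they are not all zero, rescale so that $\sum w_i=1$; then $\|V_\cC\|\le1$. Assume that $w_1$ is the largest. Let $H=-\sum w_i\log w_i$. Jensen's inequality gives
\begin{equation}\label{E:jensen}
\sum_i w_i^\theta\ \ge\ e^{-(\theta-1)H}.
\end{equation}
Let $w$ be the total weight of the classes lying outside the $\sim_{t+L}$-class which contains $\cC_1$. Put $w_*=1/\log(3J(M))$.

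If $w\le w_*$, then Claim 1 gives $H\le\log2+\log J(L)+w\log J(M)\le\log(6J(L))$. The claim then follows from \eqref{E:jensen}, for every $\theta$.

If $w>w_*$, then one of these outside classes, say $\cC_2$, has $w_2\ge w_*/J(M)$. Choose $y\in\cC_1$ and $y'\in\cC_2$. By \eqref{E:factor},
\[
\|V_{\cC_1}+V_{\cC_2}\|=\|\bv_1+k_{y,y'}(z)\bv_2\|
\]
for fixed vectors $\bv_1,\bv_2$ of norms $w_1,w_2$. Let $K\subset G$ be the set of values of $k_{y,y'}$ on the words with our prefix. Since $y\not\sim_{t+L}y'$, the twisting hypothesis says that the elements of $K$ do not all agree on any nonzero vector. Thus $\min_{k\in K}\|\mathbf e+k\mathbf e'\|<2$ for all unit vectors $\mathbf e,\mathbf e'$. By compactness this minimum is at most $2-\gamma$, where $\gamma>0$ depends only on $G$. So some $k\in K$ satisfies
\[
\|\bv_1+k\bv_2\|\ \le\ (w_1-w_2)+(2-\gamma)w_2 .
\]
As $k_{y,y'}$ depends only on $z_{<t+M}$, this value $k$ occurs with conditional probability at least $\epsilon^M$. Therefore
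\[
\E\bigl[\,\|V_\cC\|^\theta\bigm| z_{<t}\bigr]\ \le\ \E\bigl[\,\|V_\cC\|\bigm| z_{<t}\bigr]\ \le\ 1-\epsilon^M\gamma w_*/J(M).
\]
On the other hand, $\sum w_i^\theta\ge J(M)^{1-\theta}$ by \eqref{E:jensen}. This exceeds the last bound if $\theta$ is close enough to $1$, which proves Claim 3.

\medskip
Now choose $M\ge\max(L,1)$ with $\log(6J(L))\le hM/2$. By Claim 2, the sum of $\|V_\cC\|^\theta$ over the $\sim_\ell$-classes is at most $(|G|e^{-hn})^{\theta-1}$. Applying Claim 3 at most $n/M+1$ times gives
\[
\E\|V_\cY\|^\theta\ \le\ \bigl(6J(L)\,|G|\,e^{-hn/2}\bigr)^{\theta-1}.\qedhere
\]
\end{proof}

\paragraph{Testing for twisting:}
Let $L\ge m$, and suppose that $k=k_{y,y'}$ is not a function of $z_{<t+L}$ on $\cZ$. Then there are $z,z'\in\cZ$, differing at a single time $s\ge t+L$, with $k(z)\neq k(z')$. Put $s'=s-m$. By \eqref{E:split},
\begin{equation}\label{E:conj}
k(z)^{-1}k(z')\ =\ \Pi_{[0,s')}(y',z)^{-1}\;g\;\Pi_{[0,s')}(y',z),
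\end{equation}
where $g=k^{s'}_{y,y'}(z)^{-1}k^{s'}_{y,y'}(z')\ne1$ involves only letters at times $\ge s'$. So \eqref{E:conj} remains true, with the same $g$, if the earlier letters are altered in the same way in both words. In particular we may give $z_{<t}$ its prescribed value. To prove twisting, it is then enough to show that the operators \eqref{E:conj} have no common nonzero fixed vector as the letters at times in $[t,s')$ vary.

\section{Corners}\label{S:corners}

\subsection{Blocks and Arms}

A {\bf corner} $(a;b,c)$ consists of a vertex $a$ of $P$ and two distinct vertices $b,c$ joined to $a$ by edges. Replacing $F$ by $\sigma^{-a}F$, we assume that $a=0$. This changes $F^n$ only by a shift, which will not matter because our estimates are uniform under shifts. Write $\Lambda=\Lambda_0$, and scale so that $\xi_b(b)=\xi_c(c)=1$.

Choose a linear functional $\lambda_b\ge0$ on $\Lambda$ which vanishes there only on the ray $\R_+b$. Choose $\lambda_c$ similarly, and put $\lambda=\lambda_b+\lambda_c$. Then $\lambda>0$ on $\Lambda\setminus\{0\}$. The possible choices of $\lambda$ form an open set, because $b$ and $c$ are linearly independent, so we can make $\lambda$ injective on $\M$. We use the same choices for the corner $(a;c,b)$.

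Call a set of sites {\bf autonomous} if it is stable under adding elements of $U$. The evolution on such a set depends only on the initial values there. Define the wedges
\[
W_b=\R b-\Lambda,\qquad W_c=\R c-\Lambda .
\]
The complement of each wedge is autonomous. Given a site $v_0\in W_b\cap W_c$, its {\bf block} is
\[
Q=\{v\in W_b\cap W_c\;;\ \lambda(v)\ge\lambda(v_0)\}.
\]
Let $\Omega=Q+\Lambda$. The two {\bf arms} $A,B$ and the {\bf exterior} $E$ are
\[
A=(\Omega\cap W_b)\setminus W_c,\qquad B=(\Omega\cap W_c)\setminus W_b,\qquad E=\Omega\setminus(W_b\cup W_c).
\]
In the plane, $\Omega$ is a quadrant, $A$ and $B$ are strips along its two sides, and $Q$ is their overlap.

\begin{lemma}\label{L:geom}
The block $Q$ is finite, and $\Omega$ is the disjoint union of $Q,A,B,E$. The sets $\Omega$, $E$, $A\cup E$ and $B\cup E$ are autonomous. There are finite sets $S_A,S_B$ such that
\[
A=\bigsqcup_{w\in S_A}(w+\N b),\qquad B=\bigsqcup_{w\in S_B}(w+\N c).
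\]
\end{lemma}

\begin{proof}
The cone $\Lambda$ is generated by $U$, and $\lambda_b$ is positive on the generators not in $\R_+b$. So vectors of $\Lambda$ on which $\lambda_b$ is bounded stay within a bounded distance of $\R_+b$. The same holds for $c$.

We have $\lambda_b\le0$ on $W_b$ and $\lambda_c\le0$ on $W_c$. Hence both functionals take values in $[\lambda(v_0),0]$ on $Q$. It follows that $Q$ stays within a bounded distance of both $\R b$ and $\R c$, so it is finite. Since $\lambda\ge\lambda(v_0)$ on $\Omega$, we have $\Omega\cap W_b\cap W_c=Q$. The set $\Omega$ is autonomous, and the other three sets are obtained from it by removing wedges.

A point of $A$ has the form $w+u$ with $w\in Q$, $u\in\Lambda$ and $\lambda_b(u)\le-\lambda(v_0)$. So $A$ stays within a bounded distance of $\R_+b$. Also $A+b\subset A$. This gives $S_A$, and $S_B$ is found in the same way.
\end{proof}

The {\bf traces} of a configuration $x$ are the sequences
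\[
y_t=F^t(x)|_{S_A}\in Y:=\A^{S_A},\qquad z_t=F^t(x)|_{S_B}\in Z:=\A^{S_B}\qquad(t\in\N).
\]

\begin{lemma}\label{L:traces}
\begin{enumerate}
\item For fixed $x_E$, the map $x_A\mapsto y$ is a bijection from $\A^A$ to $Y^\N$. For each $w\in A$ there is $m_w$ such that $F^t(x)_w$ is a function, not depending on $t$, of $y_t,\dots,y_{t+m_w}$ and finitely many coordinates of $F^t(x)|_E$. The same holds for $B$ and $z$.
\item Given $r$ and $\epsilon$, there are $\epsilon_1>0$ and $\ell_0$ with the following property. For every $(r,\epsilon)$-field and all $n>\ell\ge\ell_0$, there is a sigma-algebra $\cG$, containing the coordinates outside $A\cup B$, given which $x_A$ and $x_B$ are independent and the words $y_{[0,n+\ell)}$ and $z_{[0,n+\ell)}$ are $\epsilon_1$-sources.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part 1.} Attach the entry $F^t(x)_w$ of $y_t$ to the site $w+tb\in A$. This entry is a bijective function of $x_{w+tb}$. It otherwise depends only on finitely many sites of $E$, and on sites of $A$ where $\xi_b$ is smaller. Only finitely many sites of $A$ lie below any level of $\xi_b$, so we can solve for $x_A$ one site at a time. This proves the statements for $t=0$. For general $t$, apply them to $F^t(x)$.

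{\bf Part 2.} Let $\tau_-$ and $\tau_+$ be the least and greatest values of $\xi_b$ on $S_A$. The arms diverge, so we can choose $\tau$ such that the part of $A$ where $\xi_b\ge\tau$ is at distance greater than $r$ from $B$. Put
\[
A^*=\{v\in A\;;\ \tau\le\xi_b(v)\le n+\tau_+\},
\]
and define $B^*$ similarly. Let $\cG_0$ be generated by the coordinates outside $A^*\cup B^*$. By (M2), $x_A$ and $x_B$ are independent given $\cG_0$. They remain independent given the sigma-algebra $\cG$ generated by $\cG_0$, $y_{<\ell}$ and $z_{<\ell}$.

Take $\ell_0\ge\tau-\tau_-$, and let $\ell\le t<n$. The set
\[
I_t=\{v\in A\;;\ t+\tau_-\le\xi_b(v)\le t+\tau_+\}
\]
lies in $A^*$ and has size bounded independently of $t$. Each entry of $y_{\le t}$ is attached either to a site of $I_t$ or to a site where $\xi_b<t+\tau_-$. Entries of the second kind belong to $y_{<t}$ and do not depend on $x_{I_t}$. Given all coordinates outside $I_t$, the entries attached to $I_t$ can be given any values by a suitable choice of $x_{I_t}$. So (M1) gives, for every word $\alpha$,
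\[
\mu(y_{\le t}=\alpha_{\le t}\mid\cG_0)\ \ge\ \epsilon^{|I_t|}\,\mu(y_{<t}=\alpha_{<t}\mid\cG_0).
\]
The same argument applies to $z$.
\end{proof}

\subsection{Holonomy and Rectangles}

Let $G_Q$ be the group of permutations of $\A^Q$ in which each output coordinate $v$ depends only on the input coordinates $w$ with $\lambda(w)\ge\lambda(v)$. Since $f$ is permutive at $0$, and $\lambda>0$ on $U\setminus\{0\}$, we have
\[
F^{t+1}(x)|_Q=\pi_t\bigl(F^t(x)|_Q\bigr),
\]
where $\pi_t\in G_Q$ is determined by the values of $F^t(x)$ on $(Q+U)\setminus Q$. By Lemma \ref{L:traces}, there is an $m$ such that $\pi_t$ is a fixed function of the letters $y_s,z_s$ for $t\le s\le t+m$, and of finitely many coordinates of $F^t(x)|_E$. So once $x_E$ is fixed, we have a family $(\pi_t)$ as in \S\ref{S:sources}. We call its product $\Pi$ the {\bf holonomy}. Thus $F^n(x)|_Q=\Pi(y,z)\,x_Q$.

Either arm alone can steer the block to any pattern:

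\begin{lemma}\label{L:steer}
Given $\ell$, the following holds for all sufficiently large $n$. Let $x$ be any configuration, let $X'$ agree with $F^n(x)$ outside $Q$, and let $x'$ be the pull-back of $X'$ through $c$. Within $\Omega$, the configurations $x$ and $x'$ differ only on $B$. Their traces have the same letters $z_t$ for $t<\ell$ and for $t\ge n$. The same holds with $b,A,y$ in place of $c,B,z$.
\end{lemma}

\begin{proof}
The configurations differ only on $Q+nc-\Lambda_c$. This set lies in $W_c$, and on it $\xi_c\ge n+\min_Q\xi_c$. For large $n$ it therefore misses $Q$, and also misses the sites on which $z_0,\dots,z_{\ell-1}$ depend. At time $n$, the two configurations agree on the autonomous set $B\cup E$.
\end{proof}

A {\bf rectangle} of duration $n$ and {\bf margin} $\ell$ consists of a pattern $x_E$ and traces $y^0,y^1,z^0,z^1$ such that
\[
y^0_t=y^1_t\quad\text{and}\quad z^0_t=z^1_t\qquad\text{for all }t\in[0,\ell)\cup[n,n+\ell).
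\]
Write $\Pi_{ij}=\Pi(y^i,z^j)$ for the four holonomies over $[0,n)$. The two {\bf defects} of the rectangle are
\[
R=\Pi_{11}^{-1}\Pi_{10}\Pi_{00}^{-1}\Pi_{01},\qquad
R'=\Pi_{11}^{-1}\Pi_{01}\Pi_{00}^{-1}\Pi_{10}.
\]
Exchanging $b$ and $c$ exchanges $R$ and $R'$. Observe that $R\ne1$ exactly when $\Pi_{00}^{-1}\Pi_{01}\ne\Pi_{10}^{-1}\Pi_{11}$.

The group $G_Q$ acts unitarily on the complex functions on $\A^Q$, by permuting the point masses.

\begin{prop}\label{P:corner}
Let $\V$ be a space of functions on $\A^Q$ which is invariant under all possible maps $\pi_t$. Suppose that:
\begin{enumerate}
\item[\rm(i)] some rectangle of margin $m$ has a defect $R$ which acts nontrivially on $\V$;
\item[\rm(ii)] there is an $L$ such that, for all large $\ell$, all $n>\ell$ and all $x_E$, the family $(\pi_t)$ acting on $\V$ is $L$-twisting.
\end{enumerate}
Then, given $r$ and $\epsilon$, there are $C,\kappa>0$ such that
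\[
\Bigl|\int\phi(x)\,\phi'(x)\,\psi\bigl(F^n(x)|_Q\bigr)\,d\mu(x)\Bigr|\ \le\ Ce^{-\kappa n}
\]
whenever $\mu$ is an $(r,\epsilon)$-field, $\psi\in\V$, the function $\phi$ does not depend on $x_B$, the function $\phi'$ does not depend on $x_A$, and $|\psi|,|\phi|,|\phi'|\le1$.
\end{prop}

\begin{proof}
Fix a large $\ell$. Let $d$ be the duration of the rectangle in (i). Its holonomies depend on its exterior only through a pattern $e$ on some finite nonempty set $E_1\subset E$. Whenever $F^t(x)|_{E_1}=e$ and $[t,t+d+m)\subset[\ell,n)$, this interval carries a witness.

Choose an integer $T\ge d+m$ larger than $\max_{E_1}\xi_b-\min_{E_1}\xi_b$, and consider the events $F^{jT}(x)|_{E_1}=e$. The first $j-1$ events do not depend on the coordinates in $E_1+jTb$. Given all other coordinates, exactly one pattern on $E_1+jTb$ makes the $j$th event occur. By (M1), each event has probability at least $\epsilon^{|E_1|}$ given the earlier ones, so the number which occur dominates a binomial variable. Thus there is $\delta>0$ such that, outside an exponentially unlikely event determined by $x_E$, at least $\delta n$ disjoint intervals carry witnesses.

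Now condition on the sigma-algebra $\cG$ of Lemma \ref{L:traces}. This fixes $x_E$ and $x_Q$. Let $\bv$ be the orthogonal projection onto $\V$ of the point mass at $x_Q$. Then $\psi(F^n(x)|_Q)=\langle\psi,\Pi(y,z)\bv\rangle$. Since $x_A$ and $x_B$ are conditionally independent, we may replace $\phi$ and $\phi'$ by their conditional expectations given $y_{[0,n+\ell)}$ and $z_{[0,n+\ell)}$ respectively. Apply Proposition \ref{P:sources}.
\end{proof}

\section{Limit Measures over Finite Groups}\label{S:groups}

Let $\A$ be a finite group, with commutator subgroup $\A'$. Let $u_1,\dots,u_k$ be distinct sites, not all on one line. The {\bf multiplication automaton}
\[
F(x)_v=x_{v+u_1}\,x_{v+u_2}\cdots x_{v+u_k}
\]
is permutive and non-collinear. The locally constant functions on $\A^\M$ are spanned by the products
\begin{equation}\label{E:coef}
\Psi(x)=\prod_v\rho_v(x_v)_{i_vj_v}
\end{equation}
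of matrix entries of irreducible unitary representations $\rho_v$ of $\A$, almost all trivial.

\begin{thm}\label{T:groups}
Given $r$ and $\epsilon$, there are $C,\kappa>0$ such that
\[
\Bigl|\int\Psi\;d(F^n\mu)\Bigr|\le Ce^{-\kappa n}
\]
for every $(r,\epsilon)$-field $\mu$, every $n$, and every product \eqref{E:coef} in which some $\rho_v$ has dimension greater than one.
\end{thm}

\begin{proof}
Let $a$ be the first vertex of $P$ in the list $u_1,\dots,u_k$, and complete it to a corner $(a;b,c)$. Normalize so that $a=0$, and take $v_0=0$. Then $Q=\{0\}$, and the arms are the open rays through $b$ and $c$. The sets $S_A$ and $S_B$ are the segments $(0,b]$ and $(0,c]$. They contain all points of $U$ on the arms, so $m=0$.

Let $\A\times\A$ act on $\A$ by $(\alpha,\beta)x=\alpha x\beta^{-1}$. Each $\pi_t$ is given by such a pair. The first component is the product of the factors preceding $a$, and the second is the inverse of the product of the factors following $a$. The factors at $b$ and $c$ both follow $a$. Fix an irreducible $\rho$ with $\dim\rho>1$. Let $\V$ be the span of its matrix entries, which is irreducible under $\A\times\A$. We check the hypotheses of Proposition \ref{P:corner}.

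{\bf (i)} Choose $g_1,g_2$ such that $\rho(g_1)$ and $\rho(g_2)$ do not commute. Take a rectangle of duration $2$ in which the exterior and all entries of the traces are the identity, with two exceptions: $y^1_0$ has entry $g_1$ at $b$, and $z^1_1$ has entry $g_2$ at $c$. Then
\[
\Pi_{11}x=xg_1g_2,\qquad \Pi_{10}\Pi_{00}^{-1}\Pi_{01}x=xg_2g_1,
\]
so $R$ acts nontrivially on $\V$.

{\bf (ii)} We take $L=1$ and use \eqref{E:conj}, computed in $\A\times\A$. Here $s'=s\ge t+1$, and $g$ acts nontrivially on $\V$. Vary only the letter $z_{s-1}$. If some factor in $S_B$ precedes $a$, then $\pi_{s-1}$ runs through all of $\A\times\A$. Otherwise $\pi_{s-1}$ runs through a coset of $1\times\A$. In that case the first component of each $\pi_t$ does not depend on $z$, so $g\in1\times\A$.

In both cases the elements \eqref{E:conj} generate the normal closure of $g$ in $\A\times\A$. Its fixed vectors form a proper invariant subspace of $\V$, which must be zero.

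\medskip
Now let $\Psi$ be given. After a shift, we may assume that $\lambda$ is least at $0$ among the sites where $\dim\rho_v>1$. Take $\rho=\rho_0$, and let $\psi$ be the factor of $\Psi$ at $0$.

A site with $\lambda(v)>0$ lies outside $W_c$ or outside $W_b$. So $F^n(x)_v$ does not depend on $x_B$, or does not depend on $x_A$. The factors at sites with $\lambda(v)<0$ form a character. Its composite with $F^n$ is again a character, and hence a product of functions of single coordinates of $x$. Therefore
\[
\Psi(F^nx)=\phi(x)\,\phi'(x)\,\psi(F^n(x)_0)
\]
with $\phi,\phi'$ as in Proposition \ref{P:corner}. That proposition gives the bound, uniformly over the finitely many $\rho$.
\end{proof}

\begin{cor}\label{C:groups}
Let $F$ be a non-collinear multiplication automaton over any finite group $\A$, and let $\mu$ be an $(r,\epsilon)$-field.
\begin{enumerate}
\item On each cylinder set, $F^n\mu$ is exponentially close to its own average under translation by $(\A')^\M$.
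\item $F^n\mu$ converges to $\eta$ in density.
\item If $\A=\A'$, then $F^n\mu\to\eta$ along all times, exponentially fast on each cylinder set. If $\A\ne\A'$, there is a fully supported Bernoulli measure for which $F^n\mu$ does not converge.
\end{enumerate}
\end{cor}

\begin{proof}
Averaging over $(\A')^\M$ fixes the characters and annihilates the other products \eqref{E:coef}. This gives {\bf Part 1}, and the first half of {\bf Part 3}.

On each cyclic factor of $\A/\A'$, the map $F$ induces $\sum_i\sigma^{u_i}$. By Theorem \ref{T:PY}, the rank of $\chi\circ F^n$ tends to infinity in density for every nontrivial character $\chi$. Lemma \ref{L:hm} and Theorem \ref{T:groups} now give {\bf Part 2}.

If $\A\ne\A'$, choose a character $\chi$ of $\A$ of prime order $p$. Then $\chi(F^{p^j}(x)_0)=\prod_i\chi(x_{p^ju_i})$. Let $\mu$ be the Bernoulli measure whose marginal is the average of the uniform law and the point mass at the identity. The integral of this function is $2^{-k}$ for every $j$. So $F^n\mu\not\to\eta$, and by {\bf Part 2} it has no other limit.
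\end{proof}

\section{Limit Measures over Prime Alphabets}\label{S:prime}

We return to a general permutive, non-collinear CA. Call $F$ {\bf affine} if there is an abelian group structure on $\A$ for which $f$ is a homomorphism plus a constant. When $|\A|=p$ is prime, this means that $f=c_*+\sum_u c_ux_u$ for some labelling of $\A$ by $\Z_{/p}$.

\subsection{Entanglement}

Given a corner, call a site $v_0\in W_b\cap W_c$ {\bf entangled} if its block has rectangles of arbitrarily large margin with $R\ne1$ or $R'\ne1$. The next theorem holds for alphabets of any size.

\begin{thm}\label{T:affine}
If no corner has an entangled site, then $F$ is affine.
\end{thm}

\begin{proof}
We may assume that $0\in U$. All the sets of \S\ref{S:corners} lie in the span of $U$, so we may restrict to the lattice points of this span and assume that $\dim P=D$. For each corner, $-\Lambda\subset W_b\cap W_c$ then has nonempty interior. So every finite set of sites has a translate contained in a block.

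We will construct an operation which superposes finite perturbations, show that it acts site by site, and show that $F$ respects it.

Fix a configuration $o$, configurations $o_n$ with $F^n(o_n)=o$, and a nonprincipal ultrafilter $\omega$ on $\N$. Let $[o]$ be the set of configurations which differ from $o$ at finitely many sites. For $x\in[o]$ and a vertex $a$, let $x^{a,n}$ be the pull-back of $x$ through $a$, starting from $o_n$. If $x$ agrees with $o$ outside a finite set $S$, then $x^{a,n}$ differs from $o_n$ on $v+nP$ only in
\[
na+\bigl((S-\Lambda_a)\cap(v+\Lambda_a)\bigr),
\]
which is a bounded neighbourhood of $na$.

Let $a\ne b$ be vertices, let $x,x'\in[o]$, and fix $v$. For large $n$, the modifications $x^{a,n}$ and $x'^{\,b,n}$ of $o_n$ have disjoint supports in $v+nP$. Make both modifications, apply $F^n$, and read the symbol at $v$. Define $(x*_{ab}x')_v$ to be the limit of this symbol along $\omega$. Then
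\[
x*_{ab}o=x,\qquad o*_{ab}x'=x'.
\]
If $x$ is changed at a single site $w$, then by Lemma \ref{L:pull} the configuration $x^{a,n}$ changes at $w+na$, and otherwise only in $w+na-\Lambda_a$. Hence:
\begin{quote}
$(\dagger)$\quad Changing $x$ at one site $w$ changes $x*_{ab}x'$ at $w$, and otherwise only in $w-\Lambda_a$. The same holds for $x'$, with $\Lambda_b$ in place of $\Lambda_a$.
\end{quote}

\medskip
\noindent{\bf Claim 1.} \emph{For every corner $(a;b,c)$, we have $*_{ba}=*_{ac}$.}

Fix $x,x'\in[o]$ and a site $v$. Normalize so that $a=0$, shifting the $o_n$ accordingly. Then translate everything so that some block $Q$ contains $v$ and all sites where $x$ or $x'$ differs from $o$.

Let $y^0,z^0$ be the traces of $o_n$. Let $y^1$ be the first trace of $x^{b,n}$, and let $z^1$ be the second trace of $x'^{\,c,n}$. By Lemma \ref{L:steer}, these traces and $o_n|_E$ form a rectangle whose margin tends to infinity with $n$. No site is entangled, so $R=R'=1$ for all large $n$.

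Put $g=o_n|_Q$. Then $x_Q=\Pi_{10}g$ and $x'_Q=\Pi_{01}g$. A pull-back through $a=0$ modifies $o_n$ only in $Q-\Lambda\subset W_b\cap W_c$, and so, within $\Omega$, only on $Q$. Therefore
\[
x^{a,n}|_Q=\Pi_{00}^{-1}\Pi_{10}\,g,\qquad x'^{\,a,n}|_Q=\Pi_{00}^{-1}\Pi_{01}\,g .
\]
The $n$th terms in the definitions of $x*_{ba}x'$ and $x*_{ac}x'$ are thus given on $Q$ by
\[
\Pi_{10}\Pi_{00}^{-1}\Pi_{01}\,g\qquad\text{and}\qquad\Pi_{01}\Pi_{00}^{-1}\Pi_{10}\,g .
\]
Both equal $\Pi_{11}g$, which proves the claim.

\medskip
Fix an oriented edge of $P$, and let $*$ be its operation.

\medskip
\noindent{\bf Claim 2.} \emph{There are cancellative operations $\circ_w$ on $\A$, with two-sided units $o_w$, such that $(x*x')_w=x_w\circ_wx'_w$.}

Call an oriented edge \emph{good} if its operation is $*$. Every vertex lies on at least two edges. So by Claim 1, a vertex which lies on a good edge is both the start of a good edge and the end of one, and all its neighbours lie on good edges. The graph of $P$ is connected, so this holds at every vertex. By $(\dagger)$, changing either argument at $w$ changes $x*x'$ at $w$, and otherwise only in $w-\bigcap_a\Lambda_a$.

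This intersection is $\{0\}$. Indeed, given $u\ne0$, choose a vertex $a$ maximizing $\langle u,\cdot\rangle$ on $P$; then $u\notin\Lambda_a$. The claim follows.

\medskip
For $t\ge0$, repeat the construction with the same edge, the base point $F^t(o)$, the preimages $o_{n-t}$ and the ultrafilter $\omega+t$. This gives operations $*^t$ and $\circ^t_w$. By the uniqueness in Lemma \ref{L:pull}, the pull-back of $F(x)$ over $n+1$ steps equals the pull-back of $x$ over $n$ steps. Hence $F(x*^tx')=F(x)*^{t+1}F(x')$. In other words, for all $v$ and $t$,
\begin{equation}\label{E:hom}
f:\ \prod_{u\in U}(\A,\circ^t_{v+u})\ \longrightarrow\ (\A,\circ_v^{t+1})
\end{equation}
is a homomorphism which preserves the unit.

We finish with the Eckmann--Hilton argument. Let $f_u$ be the restriction of \eqref{E:hom} to the factor $u$, and let $a\ne b$ be vertices. Then $f_a$ and $f_b$ are onto. Given $s_1,\dots,s_4$ in the target, lift $s_1,s_2$ to the factor $a$ and $s_3,s_4$ to the factor $b$. We obtain
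\[
(s_1\circ s_2)\circ(s_3\circ s_4)=(s_1\circ s_3)\circ(s_2\circ s_4).
\]
Substituting units shows that the target is commutative and associative. Being finite and cancellative, it is an abelian group, and in this group $f(x)=\sum_uf_u(x_u)$.

Freeze all variables except $x_a$ and $x_b$, and write $\varphi(x_a,x_b)$ for the resulting function. In the target group,
\[
\varphi(\alpha,\beta')-\varphi(\alpha',\beta')+\varphi(\alpha',\beta)=\varphi(\alpha,\beta).
\]
By permutivity, the three terms on the left can be any three symbols. So the ternary operation $s-s'+s''$ is determined by $f$ alone, and is the same for all the groups $(\A,\circ^t_w)$ with $t\ge1$. By \eqref{E:hom} with $t=1$, the map $f$ preserves this ternary operation. Thus $f$ is a homomorphism plus a constant for any one of these group structures.
\end{proof}

\subsection{The Dichotomy}

We can now prove the main result. Identify $\A$ with $\Z_{/p}$ in any way, in order to speak of characters.

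\begin{thm}\label{T:main}
Let $|\A|=p$ be prime, and let $F$ be a permutive, non-collinear CA on $\A^{\Z^D}$.
\begin{enumerate}
\item Suppose that $F$ is not affine. Given $r$ and $\epsilon$, there are $C,\kappa>0$ such that
\[
\Bigl|\int\chi\;d(F^n\mu)\Bigr|\ \le\ Ce^{-\kappa n}
\]
for every $(r,\epsilon)$-field $\mu$, every $n$, and every nontrivial character $\chi$. In particular, $F^n\mu\to\eta$.
\item Suppose that $F$ is affine. Then $F^n\mu\to\eta$ in density for every $(r,\epsilon)$-field $\mu$, but there is a fully supported Bernoulli measure for which $F^n\mu$ does not converge.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Part 1.} By Theorem \ref{T:affine}, some corner has an entangled site. Blocks are finite, so we can choose an entangled site $v_0$ where $\lambda$ is greatest. Let $Q$ be its block.

A {\bf fibre} is a set of $p$ patterns in $\A^Q$ which agree outside $v_0$. The group $G_Q$ permutes the fibres. Let $G_0$ be the normal subgroup which maps each fibre to itself.

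If $Q\ne\{v_0\}$, then $Q\setminus\{v_0\}$ is the block of a site which is not entangled. Its arms and exterior are contained in those of $Q$. By Part 1 of Lemma \ref{L:traces}, a rectangle for $Q$ induces a rectangle for this smaller block, with a bounded loss of margin. Consequently,
\begin{equation}\label{E:G0}
\text{for large $\ell$, both defects of every rectangle of margin $\ell$ lie in $G_0$.}
\end{equation}
This is trivially true if $Q=\{v_0\}$.

Let $\V$ be the space of functions on $\A^Q$ which sum to zero on every fibre. It is invariant under $G_Q$. The action is faithful, since $\V$ contains the difference of any two point masses in a fibre. We check the hypotheses of Proposition \ref{P:corner}. Since $v_0$ is entangled, (i) holds, after exchanging $b$ and $c$ if necessary.

For (ii), choose $T>m$ so that Lemma \ref{L:steer} holds with $(m,T)$ in place of $(\ell,n)$. Put $j=|G_Q|$ and $L=m+jT$. Consider \eqref{E:conj}. Its left side is the defect $R'$ of the rectangle with $(y^0,y^1,z^0,z^1)=(y,y',z',z)$. So $g$ is a nontrivial element of $G_0$, by \eqref{E:G0}.

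The intervals $I_i=[s'-iT,\ s'-(i-1)T)$, for $1\le i\le j$, lie in $[t,s')$. In each of them, keep the first $m$ letters of $z$ fixed and let the others vary. Let $\Sigma_i\subset G_Q$ be the resulting set of values of $\Pi_{I_i}(y',z)$. These values can be chosen independently for different $i$, and
\[
\Pi_{[0,s')}(y',z)=\tau_1\tau_2\cdots\tau_j\,g_0\qquad(\tau_i\in\Sigma_i),
\]
where $g_0$ is fixed. By Lemma \ref{L:steer}, applied at the start of $I_i$, each $\Sigma_i$ is transitive: any pattern on $Q$ is sent to any other by some element of $\Sigma_i$.

Define subgroups of $G_0$ by
\[
N_0=\langle g\rangle,\qquad N_i=\bigl\langle\tau^{-1}N_{i-1}\tau\;;\ \tau\in\Sigma_i\bigr\rangle .
\]
The elements \eqref{E:conj} generate $g_0^{-1}N_jg_0$. The orders $|N_i|$ are nondecreasing, so $|N_i|=|N_{i-1}|$ for some $i\le j$. For this $i$ we have $\tau^{-1}N_{i-1}\tau=N_i$ for every $\tau\in\Sigma_i$. Thus every $\tau\in\Sigma_i$ carries the orbits of $N_i$ onto orbits of $N_{i-1}$. As $\Sigma_i$ is transitive, all orbits of $N_i$ have the same size.

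This size exceeds one, because $N_i$ is nontrivial. It divides $p$, because each fibre is a union of orbits. So $N_i$ is transitive on every fibre, and hence so is $g_0^{-1}N_jg_0$. A vector fixed by this group is constant on fibres, and such a vector in $\V$ is zero. This proves (ii).

Finally, let $\chi$ be a nontrivial character. After a shift, we may assume that $v_0$ is the site of its support where $\lambda$ is least. The factors of $\chi$ at sites of $Q$ form a function $\psi\in\V$. Every other site of the support has $\lambda>\lambda(v_0)$, so it lies outside $W_c$ or outside $W_b$. Hence
\[
\chi(F^nx)=\phi(x)\,\phi'(x)\,\psi(F^n(x)|_Q)
\]
as in Proposition \ref{P:corner}, which gives the bound.

\medskip
{\bf Part 2.} Label $\A$ so that $F$ is affine, and let $F_0=\sum_uc_u\sigma^u$ be its linear part. The Fourier coefficients of $F^n\mu$ and $F_0^n\mu$ have the same moduli, so Theorem \ref{T:PY} and Lemma \ref{L:hm} give convergence in density. On the other hand, $F_0^{p^j}=\sum_uc_u\sigma^{p^ju}$. For the Bernoulli measure used in Corollary \ref{C:groups}, a character of rank one therefore has integral of modulus at least $2^{-|U|}$ at each time $p^j$.
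\end{proof}

The constants in Part 1 do not depend on $\chi$. So every cylinder set has $F^n\mu$-measure within $Ce^{-\kappa n}$ of its Haar measure. By Plancherel's formula, the joint law of any $K$ sites, wherever they are placed, is within $Cp^{K/2}e^{-\kappa n}$ of uniform in total variation. This remains exponentially small when $K$ is a small multiple of $n$.

\section{Conclusion}

For permutive CA with a non-collinear neighbourhood on an alphabet of prime size, we have shown that Haar measure attracts every fully supported Markov random field at an exponential rate, unless the rule is affine. For multiplication automata, the only obstruction to this is the abelianization of the group.

Several questions are left open. Theorem \ref{T:affine} holds on any alphabet, and primality was used only to show that certain orbits fill a fibre. Does every non-collinear permutive CA without a nontrivial affine factor converge exponentially fast? Is the exponential rate sharp, or can the decay be as fast as $e^{-\kappa n^D}$? Our argument needs two edges at a corner, so it says nothing in dimension one. Does a non-affine bipermutive CA on $\{0,1\}^\Z$ always take Bernoulli measures to $\eta$ along all times? Finally, what can be said about rules such as Wolfram's Rule 30, which are permutive at only one extreme point?

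\end{document}
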